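\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SE}{\operatorname{SE}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\se}{\mathfrak{se}}

\begin{document}

\title{\textsc{Steering a Rigid Formation from a Clique:\\ An Elementary Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Belabbas and Ba\c sar proved that $k+1$ agents forming a nondegenerate clique can steer an exponentially stable formation in $\R^k$ arbitrarily close to any position and orientation, using a constant control. Their proof rests on the perturbation theory of invariant manifolds. We give a short, self-contained proof that replaces this theory by a differential inequality for one explicit function. The argument only needs the target shape to be a strict local minimum of the potential, so it also covers formations that are rigid but not infinitesimally rigid.
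\end{abstract}

\section{Introduction}

In distance-based formation control, a group of agents holds a shape by regulating the distances between neighbors; see~\cite{krick} and the survey~\cite{oh}. Mou et al.~\cite{mou} showed that small disagreements about the target distances typically set the whole formation in motion. Garcia de Marina, Jayawardhana and Cao~\cite{marina} turned such disagreements into design parameters, two for every edge, and obtained prescribed motions without distortion. Chen, Belabbas and Ba\c sar~\cite{cbb} proved that if a small error is tolerated, then it is enough to act on the edges of a single simplex, however large the formation. The purpose of this paper is to give an elementary proof of their theorem.

The setting is as follows. An undirected graph $G=(V,E)$, with $V=\{1,\ldots,n\}$, specifies the neighbors $\mathcal N_i$ of each agent $x_i\in\R^k$. In the absence of control,
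\begin{equation}\label{eq:model}
\dot x_i=\sum_{j\in\mathcal N_i}f_{ij}(\|x_j-x_i\|)(x_j-x_i),\qquad i\in V,
\end{equation}
with $f_{ij}=f_{ji}\in {\rm C}^1(\R_{\ge0},\R)$. For $p=(x_1,\ldots,x_n)$, this reads $\dot p=-\nabla\Phi(p)$, where
\begin{equation}\label{eq:potential}
\Phi(p):=\sum_{(i,j)\in E}\int_1^{\|x_j-x_i\|}xf_{ij}(x)\,dx .
\end{equation}
The task is to move the system from a stable equilibrium to a rotated and translated copy of it.

The proof in~\cite{cbb}, which is the only one we know of, has four stages. First, the orbit of target configurations is shown to persist under perturbation, by a theorem of Field~\cite{field}. Second, the stable manifolds of the perturbed orbit are used to attach an infinitesimal rigid motion to each perturbation. Third, this assignment is shown to be Fr\'echet differentiable, by a theorem of Hirsch, Pugh and Shub~\cite{hps}. Last, its derivative is computed and the inverse function theorem is applied.

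Our proof never constructs the perturbed orbit. We find a control by solving linear equations, divide it by a large number $T$, and apply it for time $T$. In a frame that performs the desired motion, the agents are then subject to the potential $T\Phi$ and to a residual force which, at the initial configuration, is normal to the orbit. We absorb this normal force into the potential as a linear term and add a quadratic term. The resulting function is initially small, dominates the squared tracking error, and grows at a rate bounded independently of $T$. This is the whole argument.

Several ingredients come from earlier work. The use of a small antisymmetric control over a long time is from~\cite{cbb}. So is the linear algebra fact in Lemma~\ref{lem:control}, which underlies Proposition~4.1 there, and for which we give a direct proof. Moving frames are standard for equivariant systems~\cite{field}. The principle that a strong restoring force acts as a constraint is classical; see~\cite{rubin,fenichel,katzenberger}, and~\cite{hauswirth} for a version in control theory. Our function is in the spirit of the relative energy method~\cite{dafermos}, and we bound it from below by the usual compactness argument for penalty terms, as in~\cite{debreu}. No result of these papers is used in the proof.

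Section~\ref{sec:statement} fixes the notation and states the theorem, and Section~\ref{sec:proof} proves it. Section~\ref{sec:degenerate} records what the same proof gives without exponential stability.

\section{Controllability of Rigid Motions}\label{sec:statement}

\subsection{Preliminaries}

\paragraph{Configurations and orbits.}
Let $P=\R^{nk}$, with the Euclidean inner product. For a $k\times k$ matrix $A$, a vector $b\in\R^k$ and $p=(x_1,\ldots,x_n)\in P$, we write
$$
(A,b)\cdot p:=(Ax_1+b,\ldots,Ax_n+b).
$$
In this way, the group $\SE(k)$ of pairs $(\theta,b)\in\SO(k)\times\R^k$ acts on $P$ by isometries that preserve $\Phi$. The {\bf orbit} of $q\in P$ is $O_q:=\SE(k)\cdot q$, and $d(p,O_q)$ is the distance from $p$ to it. We let $\se(k):=\so(k)\times\R^k$, where $\so(k)$ is the space of skew-symmetric matrices.

A {\bf full-rank clique} of the framework $(G,q)$ is a set $V^*$ of $k+1$ pairwise adjacent vertices whose positions in $q$ are affinely independent. If there is one, then the linear map $(A,b)\mapsto(A,b)\cdot q$ is injective. The orbit $O_q$ is the image of $\SO(k)\times\R^k$ under this map. It is therefore a closed, path-connected, smooth embedded submanifold of $P$, with tangent space
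$$
T_qO_q=\{\xi\cdot q\mid \xi\in\se(k)\}.
$$

\paragraph{Rigid motions.}
For $\xi=(\Omega,v)\in\se(k)$, the flow of $\dot x=\Omega x+v$ consists of the rigid motions
$$
\exp(s\xi):=\Big(e^{s\Omega},\ \int_0^s e^{r\Omega}v\,dr\Big).
$$
Every $(\theta,b)\in\SE(k)$ equals $\exp(\xi)$ for some $\xi$. Indeed, splitting $\theta$ into planar rotations gives $\theta=e^\Omega$, with $\Omega\in\so(k)$ having eigenvalues in $\mathrm i[-\pi,\pi]$. The matrix $\int_0^1e^{r\Omega}dr$ is then invertible, and we can solve for $v$.

\paragraph{Stable orbits.}
The potential $\Phi$ is ${\rm C}^2$, because each map $x\mapsto f_{ij}(\|x\|)x$ is ${\rm C}^1$ on $\R^k$, including at the origin. The orbit $O_q$ is {\bf critical} if $\nabla\Phi$ vanishes on it. In that case, $T_qO_q$ lies in the kernel of the Hessian $H_q$ of $\Phi$ at $q$. As in~\cite{cbb}, a critical orbit is called {\bf exponentially stable} if $H_q$ has exactly $\dim O_q$ zero eigenvalues and the rest are positive. Equivalently, $H_q$ is positive definite on $(T_qO_q)^\perp$.

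\subsection{The control system and the main theorem}

Fix a full-rank clique $V^*$ of $(G,q)$. A control $u=(u_{ij})$ consists of one scalar for each ordered pair of distinct vertices of $V^*$. It defines a linear map $B_u:P\to P$ by
$$
(B_up)_i:=\sum_{j\in V^*\setminus\{i\}}u_{ij}(x_j-x_i)\quad\text{if } i\in V^*,\qquad (B_up)_i:=0\quad\text{otherwise}.
$$
The control system of~\cite{cbb} is
\begin{equation}\label{eq:control}
\dot p=-\nabla\Phi(p)+B_up .
\end{equation}
Its right-hand side is {\bf equivariant}: replacing $p$ by $(\theta,b)\cdot p$, with $(\theta,b)\in\SE(k)$, multiplies each difference $x_j-x_i$, and hence each agent's velocity, by $\theta$. We call $u$ {\bf antisymmetric} if $u_{ij}=-u_{ji}$.

\begin{definition}[$\epsilon$-controllability]
System~\eqref{eq:control} is {\bf $\epsilon$-controllable over $O_q$} if, given $q_0,q_1\in O_q$ and $\epsilon>0$, some control on some interval $[0,T]$, with $T>0$, yields a solution with $p(0)=q_0$, $\|p(T)-q_1\|<\epsilon$, and $d(p(t),O_q)<\epsilon$ for all $t\in[0,T]$.
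\end{definition}

The following is Theorem~2.9 of~\cite{cbb}.

\begin{theorem}\label{thm:main}
Suppose that $G$ is rigid, that $(G,q)$ has a full-rank clique, and that $O_q$ is an exponentially stable critical orbit of $\Phi$. Then system~\eqref{eq:control} is $\epsilon$-controllable over $O_q$, and the control can always be taken constant.
\end{theorem}

The rigidity of $G$ is included to match~\cite{cbb}; the proof does not use it.

\section{Analysis and Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Two lemmas}

The stability assumption enters only through the following consequence.

\begin{lemma}\label{lem:min}
There is a $\delta>0$ such that
\begin{equation}\label{eq:min}
\Phi(p)>\Phi(q)\qquad\text{whenever}\quad 0<d(p,O_q)\le\delta .
\end{equation}
\end{lemma}

\begin{proof}
By the second derivative test, there is a $\delta>0$ such that $\Phi(q+y)>\Phi(q)$ for all $y\perp T_qO_q$ with $0<\|y\|\le\delta$. Let $p$ be as in~\eqref{eq:min}. After applying a rigid motion to $p$, we may assume that $q$ is a point of $O_q$ nearest to $p$. Then $y:=p-q$ is orthogonal to $T_qO_q$ and has norm $d(p,O_q)$.
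\end{proof}

Next, the clique can produce any rigid velocity, up to an error normal to the orbit.

\begin{lemma}\label{lem:control}
For every $\xi\in\se(k)$, there is an antisymmetric $c$ such that $B_cq-\xi\cdot q$ is orthogonal to $T_qO_q$.
\end{lemma}

\begin{proof}
We must show that the subspace $\{B_cq\mid c\text{ antisymmetric}\}$ projects orthogonally onto all of $T_qO_q$. Equivalently, any $y\in T_qO_q$ orthogonal to this subspace must be zero. Write $q=(x_1,\ldots,x_n)$ and $y_i=\Omega x_i+v$, with $\Omega\in\so(k)$. For distinct $i,j\in V^*$,
$$
\langle y_j+y_i,\,x_j-x_i\rangle=0\qquad\text{and}\qquad\langle y_j-y_i,\,x_j-x_i\rangle=0 .
$$
The first equation is $\langle y,B_cq\rangle=0$, for $c_{ij}=-c_{ji}=1$ and all other entries zero. The second holds because $\Omega$ is skew-symmetric. Thus, for each $i\in V^*$, the vector $y_i$ is orthogonal to all $x_j-x_i$ with $j\in V^*$, and these span $\R^k$. So the affine map $x\mapsto\Omega x+v$ vanishes at $k+1$ affinely independent points, and $y=0$.
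\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $q_0,q_1\in O_q$ and $\epsilon>0$ be given. Property~\eqref{eq:min} and the affine independence of the clique are unchanged when $q$ is replaced by $q_0$, so we assume that $q_0=q$. We also assume that $\epsilon\le\delta$ and, subtracting a constant, that $\Phi(q)=0$. On the closed ball
$$
D:=\{z\in P\mid\|z-q\|\le\epsilon\},
$$
the function $\Phi$ is then nonnegative, and it vanishes only at points of $O_q$.

Choose $\xi\in\se(k)$ with $\exp(\xi)\cdot q=q_1$. Take $c$ from Lemma~\ref{lem:control}, and set $w:=B_cq-\xi\cdot q$. Let $p(t)$ be the solution of~\eqref{eq:control} with $p(0)=q$ and the constant control $u=c/T$. We show that for all large $T$,
\begin{equation}\label{eq:track}
\|p(Ts)-\exp(s\xi)\cdot q\|<\epsilon,\qquad\forall\,s\in[0,1].
\end{equation}
This proves the theorem, since the curve $\exp(s\xi)\cdot q$ lies in $O_q$ and ends at $q_1$.

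\paragraph{Step 1: The moving frame.}
Let $z(s):=\exp(-s\xi)\cdot p(Ts)$. Rigid motions are isometries, so the left-hand side of~\eqref{eq:track} equals $\|z(s)-q\|$. We have $z(0)=q$ and, by the chain rule and equivariance,
\begin{equation}\label{eq:frame}
z'=-T\nabla\Phi(z)+B_cz-\xi\cdot z=-T\nabla\Phi(z)+w+L(z-q).
\end{equation}
Here $L$ is the linear part of the affine map $z\mapsto B_cz-\xi\cdot z$.

\paragraph{Step 2: A function that dominates the error.}
Since $w\perp T_qO_q$, there is a $\kappa\ge0$ such that
\begin{equation}\label{eq:normal}
\langle w,z-q\rangle\le\kappa\|z-q\|^2,\qquad\forall\,z\in O_q .
\end{equation}
Near $q$, this is Taylor's formula for $O_q$ written as a smooth graph over its tangent space. Away from $q$, it follows from the Cauchy--Schwarz inequality. Put
$$
C:=\tfrac14\|L+2(\kappa+1)I\|^2\qquad\text{and}\qquad\eta:=\tfrac12e^{-C}\epsilon^2,
$$
using the operator norm. None of $w,L,\kappa,C,\eta$ depends on $T$. Define
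$$
\Psi(z):=T\Phi(z)-\langle w,z-q\rangle+(\kappa+1)\|z-q\|^2+\eta .
$$
We claim that for all large $T$,
\begin{equation}\label{eq:lower}
\Psi(z)\ge\|z-q\|^2,\qquad\forall\,z\in D .
\end{equation}
The claim says that $T\Phi\ge g$ on $D$, where $g(z):=\langle w,z-q\rangle-\kappa\|z-q\|^2-\eta$. This is clear where $g<0$. The set $\{z\in D\mid g(z)\ge0\}$ is compact and, by~\eqref{eq:normal}, disjoint from $O_q$. On this set, $\Phi$ is therefore positive and $g/\Phi$ is bounded. Any $T>0$ exceeding the bound gives~\eqref{eq:lower}.

\paragraph{Step 3: The differential inequality.}
When we add $\nabla\Psi(z)$ to~\eqref{eq:frame}, both $T\nabla\Phi$ and $w$ cancel:
$$
z'+\nabla\Psi(z)=\big(L+2(\kappa+1)I\big)(z-q).
$$
Using $\langle a,b\rangle\le\frac14\|a+b\|^2$ and~\eqref{eq:lower}, we get, for as long as $z(s)$ stays in $D$,
$$
\frac{d}{ds}\Psi(z)=\langle z',\nabla\Psi(z)\rangle\le\tfrac14\|z'+\nabla\Psi(z)\|^2\le C\|z-q\|^2\le C\,\Psi(z).
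$$
Hence $e^{-Cs}\Psi(z(s))$ is nonincreasing. Since $\Psi(q)=\eta$, it follows that for such $s\le1$,
$$
\|z(s)-q\|^2\le\Psi(z(s))\le e^{C}\eta=\tfrac12\epsilon^2 .
$$
So $z(s)$ cannot reach the boundary of the compact ball $D$ at any $s\le1$. The solution therefore exists on all of $[0,1]$ and satisfies~\eqref{eq:track}. \qed

\section{On the stability assumption}\label{sec:degenerate}

The approach through invariant manifolds needs the nondegeneracy of the Hessian to make the orbit persist. In our proof, the Hessian appears only in Lemma~\ref{lem:min}, so we have in fact shown more. Call the framework $(G,q)$ {\bf rigid} if every configuration sufficiently near $q$ with the same edge-lengths $\overline d_{ij}$ as $q$ lies in $O_q$.

\begin{corollary}\label{cor:degenerate}
Let $(G,q)$ have a full-rank clique. The conclusion of Theorem~\ref{thm:main} holds, with a constant antisymmetric control, whenever~\eqref{eq:min} holds for some $\delta>0$. In particular, it holds if $(G,q)$ is rigid and each $f_{ij}(x)$ has the sign of $x-\overline d_{ij}$.
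\end{corollary}

\begin{proof}
Only the last assertion remains to be checked. We have
$$
\Phi(p)-\Phi(q)=\sum_{(i,j)\in E}\int_{\overline d_{ij}}^{\|x_j-x_i\|}xf_{ij}(x)\,dx,
$$
which is positive unless $p$ has the same edge-lengths as $q$. By rigidity, it is positive for all $p\notin O_q$ near $q$. The invariance of $\Phi$ then gives~\eqref{eq:min}.
\end{proof}

\begin{example}
In the plane, place agents $1,2,3,4$ at $(-1,0)$, $(1,0)$, $(0,1)$, $(0,0)$. Take the edges $12,13,23,14,24$, and let $f_{ij}(x)=x-\overline d_{ij}$. The framework is rigid, because the edge-lengths fix the triangle $123$ and force $x_4$ to be the midpoint of $x_1$ and $x_2$. So Corollary~\ref{cor:degenerate} applies with $V^*=\{1,2,3\}$. On the other hand, moving $x_4$ alone to $(0,h)$ is not tangent to the orbit and changes $\Phi$ by only $O(h^4)$. The orbit is thus not exponentially stable, and Theorem~\ref{thm:main} does not cover it.
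\end{example}

\section{Conclusion}

We have proved the controllability theorem of Chen, Belabbas and Ba\c sar in every dimension and for all ${\rm C}^1$ interaction laws, using only linear algebra and calculus. Up to the factor $1/T$, the control solves a linear system that does not involve the interaction laws. Our estimate concerns the steering interval $[0,T]$, which is all that the theorem requires. The theory developed in~\cite{cbb} also describes the perturbed dynamics as $t\to\infty$ and yields a separate result on compensating mismatches; we have not reproved these.

\end{document}
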